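\documentclass[12pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bn}{\mathbf n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
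\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Sectorial Decompositions of Symmetric Products and Factorization Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai showed that cutting an open surface along arcs cuts its symmetric square into Liouville sectors, and Shende and Zhou constructed overlapping sectorial covers of all symmetric powers. We prove that Dai's decomposition exists in every degree, and for every affine factorization space that is translation invariant along the arcs and at infinity. This class contains symmetric products, configuration spaces, the Seidel--Smith manifolds and moduli spaces of monopoles. For symmetric products, the pieces and the fibers of all walls and corners complete to products of symmetric products. For the whole class, we also turn covers of the surface into Weinstein sectorial covers, and obtain a local-to-global formula for wrapped Fukaya categories.
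\end{abstract}

\tableofcontents

\section{Introduction}

Kontsevich's homological mirror symmetry conjecture \cite{Kon} matches Fukaya categories with categories of coherent sheaves. Sheaves can be glued from local data, and one would like to do the same on the symplectic side. Ganatra, Pardon and Shende \cite{GPS1,GPS2} showed that a wrapped Fukaya category is a homotopy colimit over any Weinstein cover by \emph{Liouville sectors}. To use their theorem, one must first find such a cover.

Symmetric products of an open surface $\Sigma$ are a natural test case, because their Fukaya categories underlie bordered Heegaard Floer homology \cite{Au}. Dai \cite{Dai} proved that disjoint arcs in $\Sigma$ cut $\Sym^2(\Sigma)$ into sectors, with one hypersurface for each arc. Dai also identified the completed pieces and fibers, and expected the construction to extend to higher degree. Shende and Zhou \cite{SZ} then treated $\Sym^n(\Sigma)$ for all $n$. From a splitting of $\Sigma$ into two parts they build an overlapping cover with the combinatorics of the bar resolution, and they deduce an open topological field theory. As they point out, their cover differs from Dai's already for $n=2$. They also announce a project with Aganagic and LePage on similar decompositions for the spaces over $\Sym^n(\Sigma)$ that occur in symplectic approaches to Khovanov homology.

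We work with \emph{factorization spaces}. These are complex manifolds $X_n\to\Sym^n(\Sigma)$ that split as products over disjoint divisors. We assume that they are \emph{affine} over $\Sym^n(\Sigma)$, and \emph{homogeneous}, that is, translation invariant in flat coordinates along the arcs and at infinity. The precise definitions are in Section~\ref{sec:prelim}. The examples include
\begin{itemize}
\item symmetric products and configuration spaces of any open surface of finite type;
\item transverse Hilbert schemes of $\Sigma\times F$, for any smooth affine variety $F$, and of conic bundles, among them the manifolds of symplectic Khovanov homology \cite{SS,Ma};
\item every smooth affine algebraic factorization space over $\C$ on which translations act, such as the moduli spaces of monopoles.
\end{itemize}
Our main result is the following. It is restated and proved as Theorems~\ref{thm:main} and~\ref{thm:sym}. A bar denotes the surface obtained by attaching a half-plane to each boundary line.

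\begin{theoremA}
Let $\Sigma$ be an open oriented surface of finite type, and let $\{\gamma_e\}$ be finitely many disjoint properly embedded arcs, cutting it into components $\Sigma_v$. Give $\Sigma$ a flat structure in which the arcs are vertical; one always exists. Let $X$ be a homogeneous affine factorization space over $\Sigma$, and let $n\ge1$.
\begin{enumerate}[(1)]
\item For a suitable Stein potential on $X_n$, the arcs determine a Weinstein sectorial collection of smooth hypersurfaces $H_e$, one for each arc. They cut the Liouville manifold $\widehat X_n$ into sectors with corners $U_{\bn}$, indexed by the tuples $\bn=(n_v)$ of nonnegative integers with sum $n$. The fiber of $\bigcap_{e\in S}H_e$ is cut into sectors $F_{S,\bn}$ with $\sum n_v=n-|S|$.
\item If $X_n=\Sym^n(\Sigma)$, the convex completions of $U_{\bn}$ and $F_{S,\bn}$ are deformation equivalent to $\prod_v\Sym^{n_v}(\overline\Sigma_v)$.
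\end{enumerate}
\end{theoremA}

The case of $\Sym^2$ is Dai's theorem. When at most one point is near $\gamma_e$, the hypersurface $H_e$ consists of the configurations with a point on $\gamma_e$. In general it consists of those in which a half-integral number of points have crossed $\gamma_e$. Part (2) is special to symmetric products: it is false for configuration spaces (Remark~\ref{rem:conf}).

The proof has three ingredients. The first is a Stein potential on $X_n$ that is additive over distant clusters of points, and in which the center of mass of a cluster splits off as a copy of $T^*\R$. The second is a way of counting points using only centers of mass, for which we treat the points as hard rods. The third, used only in (2), is a smoothing along the diagonal that makes points repel each other. For symmetric products, the splitting and the use of functions of centers of mass to cut out sectorial hypersurfaces are ideas of Shende and Zhou \cite{SZ}. Smoothing a potential along the diagonal goes back to Varouchas \cite{Va} and Perutz \cite{Pe}.

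The same method handles surfaces with boundary. A \emph{subsector} of $\Sigma$ is a closed subsurface bounded by vertical arcs.

\begin{theoremB}
Each subsector $\Sigma'$ determines a Weinstein sector with corners $X_n\langle\Sigma'\rangle\subset\widehat X_n$, and
\[
X_n\langle\Sigma'\sqcup\Sigma''\rangle=\coprod_{a+b=n}X_a\langle\Sigma'\rangle\times X_b\langle\Sigma''\rangle .
\]
The convex completion of $X_n\langle\Sigma'\rangle$ is the Liouville manifold of the Stein manifold $X_n(\overline\Sigma{}')$.
\end{theoremB}

\begin{theoremC}
Let $\Sigma_1,\dots,\Sigma_r$ be subsectors with disjoint boundaries, such that any $n$ points of $\Sigma$ lie in one of them. After rounding corners, the $X_n\langle\Sigma_j\rangle$ form a Weinstein sectorial cover of $\widehat X_n$, and there is a pre-triangulated equivalence
\[
\hocolim_{\varnothing\ne S\subset\{1,\dots,r\}}\cW\Bigl(X_n\Bigl\langle\bigcap_{j\in S}\Sigma_j\Bigr\rangle\Bigr)\xrightarrow{\ \sim\ }\cW(\widehat X_n).
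\]
\end{theoremC}

The hypothesis is the degree $n$ form of the Weiss condition from the theory of factorization algebras \cite{CG}. For $\Sym^n$ it is clearly necessary. Covers of bar type, as in \cite{SZ}, are a special case (Example~\ref{ex:bar}). Sectorial covers of a different kind, for affine Toda systems, appear in \cite{JY}.

We do not remove the homogeneity hypothesis, so Hilbert schemes of non-isotrivial fibrations are not covered. We also do not treat superpotentials, and we do not extend to our setting the coherent monoidal structure that \cite{SZ} builds for symmetric products.

Section~\ref{sec:prelim} contains the definitions and examples. Section~\ref{sec:local} develops the local model, and Section~\ref{sec:stein} constructs the Stein potential. The decomposition and the covers are built in Section~\ref{sec:decomp}, and their completions are identified in Section~\ref{sec:compl}. Section~\ref{sec:fuk} gives the consequences for Fukaya categories.

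\section{Sectors and factorization spaces}\label{sec:prelim}

\subsection{Liouville sectors}

For a smooth strictly plurisubharmonic (psh) function $\Phi$ on a complex manifold $X$, put $\lambda=-d\Phi\circ J$ and $\omega=d\lambda$. The Liouville field $Z$ is the gradient of $\Phi$ for the K\"ahler metric. We call $\Phi$ a \emph{Stein potential} if it is exhausting and has compact critical set. Then $\{\Phi\le C\}$ is a Liouville domain for large $C$. Its completion $\widehat X$ contains $X$ as an open subset. Up to exact symplectomorphism, $\widehat X$ depends only on the complex manifold $X$ \cite[Ch.~11]{CE}.

\begin{defn}[{\cite[\S12]{GPS2}}]
Let $H_a$ be cylindrical hypersurfaces in a Liouville manifold, with characteristic foliations $C_a$. They form a \emph{sectorial collection} if the $C_a$ are $\omega$-orthogonal along intersections, and there are functions $I_a$ on cylindrical neighborhoods of the $H_a$, with $ZI_a=I_a$ near infinity, such that
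\[
dI_a|_{C_a}\ne0,\qquad dI_a|_{C_b}=0\quad(a\ne b),\qquad \{I_a,I_b\}=0 .
\]
\end{defn}

Such a collection cuts the manifold into Liouville sectors with corners. The symplectic reduction of an intersection of some of the $H_a$ is called its \emph{fiber}, and it is cut into sectors with corners by the remaining hypersurfaces. We call all these sectors \emph{strata}. The collection is \emph{Weinstein} if the convex completion of each stratum is Weinstein up to deformation. A cover by codimension zero submanifolds is \emph{Weinstein sectorial} if their boundaries form such a collection.

\subsection{Completions}\label{sec:convex}

In our sectors, $Z$ is tangent to every face. We use the following description of the convex completion of \cite[\S2.7]{GPS1}. Truncate the sector to a compact manifold with corners $W$. Choose a one-form $\mu$ such that the Liouville field $Z_\eps$ of $\lambda+\eps\mu$ points out of each face to first order in $\eps$. For small $\eps>0$, round the corners of $(W,\lambda+\eps\mu)$ and complete. The condition on $\mu$ is convex, so the result is independent of $\mu$ up to deformation.

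The following way of perturbing a Liouville form is taken from Cieliebak \cite{Ci}.

\begin{lemma}\label{lem:perturb}
Suppose that $Z$ is the gradient of a function $f$ for some metric on $W$. For a function $G$, put $\lambda_\eps=\lambda+\eps\,\iota_{\nabla G}\omega$. For small $\eps$, the form $d\lambda_\eps$ is symplectic and $Z_\eps$ is gradient-like for $f+\eps G$.
\end{lemma}

\begin{proof}
We have $\lambda_\eps=\iota_{\nabla(f+\eps G)}\omega$. So $Z_\eps=B_\eps\nabla(f+\eps G)$, where $B_\eps=(d\lambda_\eps)^{-1}\omega=\mathrm{id}+O(\eps)$.
\end{proof}

If a Liouville field is gradient-like, a Liouville subdomain containing all its zeros has the same completion as the whole, since every backward trajectory enters it.

\subsection{Flat surfaces}

\begin{defn}\label{def:flat}
A \emph{flat surface} is a Riemann surface $\Sigma$ with a smooth strictly subharmonic function $\varphi$, a complete metric of positive injectivity radius, a compact \emph{core}, and finitely many \emph{strips} whose closures are disjoint from each other and from the core. We require the following.
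\begin{enumerate}[(i)]
\item The complement of the core is covered by \emph{flat coordinates}: holomorphic isometric coordinates $z=x+iy$ in which $\varphi=y^2$.
\item Each strip is the domain of a flat coordinate. Its image is $\{|x|<w\}$, and we call the strip a \emph{band}, or $\{x>-w\}$, and we call it a \emph{half-plane}.
\item The function $\varphi$ is exhausting on the complement of the regions $\{x>0\}$ in the half-planes.
\end{enumerate}
A \emph{vertical arc} is a line $\{x=\mathrm{const}\}$ in a band.
\end{defn}

Flat coordinates differ by maps $z\mapsto\pm z+a$ with $a\in\R$. The plane $\C$ and the cylinder $\C/\Z$ are flat surfaces. If $\Sigma'$ is a subsector of a flat surface, then $\overline\Sigma{}'$ is again flat.

\subsection{Factorization spaces}

Fix $n$. The following is a truncated, analytic version of the usual notion \cite{BD,FM}.

\begin{defn}
A \emph{factorization space} over $\Sigma$ consists of complex manifolds $X_0=\mathrm{pt}$, $X_1,\dots,X_n$, holomorphic maps $\pi\colon X_m\to\Sym^m(\Sigma)$, and biholomorphisms
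\[
\coprod_{a+b=m}X_a(U)\times X_b(U')\to X_m(U\sqcup U'),\qquad (p,p')\mapsto p+p',
\]
for disjoint open sets $U,U'$. Here $X_m(U)=\pi^{-1}(\Sym^mU)$. These maps must cover addition of divisors, be compatible with shrinking $U$ and $U'$, and be commutative, associative and unital.

It is \emph{affine} if it is equipped with submodules $\cV_m\subset\pi_*\cO_{X_m}$ such that:
\begin{enumerate}[({A}1)]
\item Over small open sets $\Omega\subset\Sym^m(\Sigma)$, the module $\cV_m$ has generators $f=(1,f_1,\dots,f_r)$ that embed $\pi^{-1}(\Omega)$ in $\Omega\times\C^r$. The image is defined by finitely many holomorphic equations that are polynomial in $\C^r$.
\item Near a sum of disjoint divisors, $\cV_{a+b}$ is generated by the products of sections of $\cV_a$ and $\cV_b$.
\end{enumerate}
\end{defn}

\begin{defn}
Let $\Gamma$ be a finite group acting on $\C$ through $\{\pm1\}$. A \emph{model} is an affine factorization space $Y$ over $\C$ with a holomorphic action of $\C\rtimes\Gamma$ that covers the action on the plane and preserves all the structure. We require that the $\cV_m$ have translation invariant local generators.

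An affine factorization space $X$ over a flat surface is \emph{homogeneous} if it is identified with a model $Y$ over each strip and each flat coordinate disc, and any two identifications differ over a common disc by an element of $\C\rtimes\Gamma$.
\end{defn}

A homogeneous $X$ extends to $\overline\Sigma{}'$ by using $Y$ over the new half-planes. Write $c$ for the center of mass of a divisor in $\C$, and $\Sym^m_0$ for the space of divisors with $c=0$. Translation gives $Y_m=\C\times Y_m^0$, where $Y_m^0=\pi^{-1}(\Sym_0^m)$ and the first coordinate is $c$.

\begin{example}
For $\Sym^m(\Sigma)$, take $\cV_m=\cO$. For the configuration space $\Conf_m(\Sigma)$, take the functions with at most a simple pole on the discriminant. Both are homogeneous over every flat surface.
\end{example}

\begin{example}
Let $E\subset\Sigma\times\C^r$ be a submanifold defined by equations that are polynomial in $\C^r$. Its \emph{transverse Hilbert scheme} $X_m$ consists of the pairs of a divisor $D$ and a section $\sigma\colon D\to E$ over the subscheme $D$. It is smooth, because $E\to\Sigma$ is a submersion at the image of any multiple point of $D$. Let $\cV_m$ be generated by the maximal minors of
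\[
(1,\sigma_1,\dots,\sigma_r)\colon\cO_D^{r+1}\to\cO_D .
\]
The minors include the entries of the matrices $\sigma_i$ up to sign, which gives (A1). Over disjoint divisors the map is a direct sum, which gives (A2).

This space is homogeneous for $E=\Sigma\times F$. It is also homogeneous for $E=\{Q(u)=P(z)\}$, where $Q$ is a weighted homogeneous polynomial of degree $d$ with an isolated singularity, and $P$ is holomorphic with simple zeros, all in the core. Indeed, branches of $P^{1/d}$ trivialize $E$, and we take $\Gamma=\{\pm1\}\times\Z/d$. The case $\Sigma=\C$, $Q=u_1u_2$ gives the Seidel--Smith manifolds \cite{Ma}.
\end{example}

In the algebraic setting the modules $\cV_m$ exist automatically.

\begin{lemma}
Let $Y$ be a factorization space over $\C$ consisting of smooth affine varieties and algebraic maps, with a compatible algebraic action of translations. Then $Y$ can be made into a model.
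\end{lemma}

\begin{proof}
We construct translation invariant coherent algebraic modules that contain $1$, generate the algebra $\pi_*\cO$, and satisfy (A2). It suffices to work over $\Sym_0^m$. For $m=1$, take the span of $1$ and finitely many algebra generators.

Suppose the $\cV_a$ are given for $a<m$. Addition of nonempty disjoint divisors gives an \'etale cover of the complement of the small diagonal. By associativity, the products of the $\cV_a$ descend to a coherent module on $\Sym_0^m\setminus\{0\}$, which generates the algebra there. Extend it to a coherent submodule $\cV'$ on $\Sym_0^m$. Choose finitely many algebra generators of $\cO(Y_m^0)$, including $1$. Away from $0$ they lie in some power $(\cV')^k$. Replace each $\cV_a$ by $\cV_a^k$, and let $\cV_m$ be spanned by $(\cV')^k$ and these generators.
\end{proof}

\begin{example}
The spaces of based rational maps from $\PP^1$ to a flag variety satisfy these hypotheses, with $Y_m$ the union over all multidegrees of total degree $m$ \cite{FM,BDF}. They are the moduli spaces of monopoles, or open zastava spaces. Like any model, they give homogeneous spaces over both $\C$ and $\C/\Z$.
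\end{example}

\section{The local model}\label{sec:local}

Fix a flat surface $\Sigma$ and a homogeneous affine $X$ with model $Y$. Choose $\rho>0$ such that $10\rho$ is less than the injectivity radius and the distance from the core to the strips. Let $0<\delta<\rho/n$, and put $L=20n^2\delta$. We take $\delta$ so small that $100L$ is less than each $w$ and the distance between any two of the given arcs and edges of strips.

\subsection{Clusters and blocks}

The \emph{$\delta$-clusters} of a divisor are the classes obtained by joining points at distance at most $\delta$. A divisor is \emph{exterior} if its diameter is less than $\rho$ and its distance from the core exceeds $5\rho$. Let $F$ be a function on $X_0\sqcup\dots\sqcup X_n$. It is \emph{$\delta$-additive} if $F(p+p')=F(p)+F(p')$ whenever $\pi(p)$ and $\pi(p')$ are more than $\delta$ apart. It \emph{has model} $F^\flat$, a function on $Y$, if $F=F^\flat$ over all exterior divisors.

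\begin{defn}
A smooth strictly psh function $\Phi$ on $X$ is \emph{adapted} if it is $\delta$-additive and has a $\delta$-additive, $\Gamma$-invariant model of the form
\[
\Phi^\flat=m(\Im c)^2+\Phi^0\quad\text{on }Y_m=\C\times Y_m^0,
\]
where $\Phi^0$ is a function on $Y_m^0$.
\end{defn}

A \emph{block} of a divisor is a part of it that lies in a strip, at distance more than $\delta$ from the edges of the strip and from the rest of the divisor. Suppose $\pi(p)$ has disjoint blocks of degrees $m_l$ and centers $x_l+iy_l$, for $1\le l\le k$. Near $p$ we then have a product decomposition $X_n=\C^k\times X'$ in which an adapted function satisfies
\begin{equation}\label{eq:split}
\Phi=\sum m_ly_l^2+\Phi',\qquad
\lambda=-\sum2m_ly_l\,dx_l+\lambda',\qquad
Z=\sum y_l\partial_{y_l}+Z' .
\end{equation}
The primed terms live on $X'$.

\begin{defn}
A function on an open subset of $X_n$ is \emph{central} if near each point it is a smooth function of the coordinates $x_l$ of some disjoint blocks. Several central functions are \emph{separated} if, near each point of their common domain, they are functions of disjoint collections of blocks.
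\end{defn}

\subsection{Hard rods}

The sum of a function $h(x)$ over the points of a divisor is neither smooth nor central. We correct this by first pushing the points apart. For $m\le n$, let $\Pi$ be the nearest point projection of $\R^m$ onto
\[
P=\{v: v_{i+1}-v_i\ge3\delta\text{ for all }i\}.
\]
Up to a shift, this is the projection used in isotonic regression. Let $\xi\colon\R^m\to\R^m$ be the convolution of $\Pi$ with a product of $m$ copies of an even smooth probability density supported in $[-\delta/4,\delta/4]$. It commutes with diagonal translation, and it is the identity for $m=1$.

\begin{lemma}\label{lem:rods}
Let $u_1\le\dots\le u_m$ and $\xi=\xi(u)$.
\begin{enumerate}[(a)]
\item We have $\xi_1<\dots<\xi_m$ and $|\xi_i-u_i|\le3m\delta$.
\item If $u_{i+1}-u_i\le2\delta$, then near $u$ the map $\xi$ is constant in the direction $e_{i+1}-e_i$.
\item If $u_{i+1}-u_i>6n\delta$, then $\xi(u)=(\xi(u_1,\dots,u_i),\xi(u_{i+1},\dots,u_m))$.
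\item The first and second derivatives of $\xi$ are bounded. Its Jacobian is an average of matrices, each of which replaces the coordinates by their means over some partition into consecutive runs.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $|u_i'-u_i|\le\delta/4$ for all $i$. The point $v=\Pi(u')\in P$ is characterized by
\[
v-u'=\sum\mu_i(e_{i+1}-e_i),\qquad \mu_i\ge0,\qquad \mu_i=0\text{ unless }v_{i+1}-v_i=3\delta .
\]
Put $\mu_0=\mu_m=0$. If $\mu_i=0$, then $v_i\ge u_i'$ and $v_{i+1}\le u'_{i+1}$, so $u'_{i+1}-u'_i\ge3\delta$. Hence $\mu_i>0$ whenever $u'_{i+1}-u_i'<3\delta$. A small move of $u'$ along $e_{i+1}-e_i$ then changes only $\mu_i$. This proves (b).

Each index lies in a run $a\le i\le b$ with $\mu_{a-1}=\mu_b=0$ and $\mu_a,\dots,\mu_{b-1}>0$. There $v_a\le u_a'$, $v_b\ge u_b'$ and $v_b-v_a=3\delta(b-a)$. So $|v_i-u_i|\le3m\delta$, and averaging gives (a).

In the situation of (c), this bound shows that the pair of projections of the two parts of $u'$ lies in $P$. It is therefore $\Pi(u')$. Finally, $\Pi$ is piecewise affine, and its linear parts are the orthogonal projections onto the directions of the faces of $P$. This gives (d).
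\end{proof}

Let $T$ be a closed interval of values of $x$ in a strip, more than $L$ from the edges. Let $h$ be a smooth function that vanishes outside $T$. Given a divisor $D$, choose a vertical line on each side of $T$, at distance at least $4n\delta$ from both $T$ and $D$. Since $D$ has at most $n$ points, such lines exist within $L$ of $T$. Let $u$ list the $x$-coordinates of the points between the lines in increasing order, and put
\[
N_h(D)=\sum_i h(\xi_i(u)).
\]
If $T=[a,\infty)$ in a half-plane, we use only the left line. If $h$ takes integer values outside $T$, we regard $N_h$ as a function to $\R/\Z$.

\begin{lemma}\label{lem:count}
The function $N_h\circ\pi$ is independent of the lines. It is central, and depends only on blocks within $L$ of $T$. Under horizontal translation of all the points between the lines, its derivative is $\sum h'(\xi_i)$.
\end{lemma}

\begin{proof}
Moving a line outward adds points that are at least $8n\delta$ from $T$ and from the points already present. By Lemma~\ref{lem:rods}(a) and (c), they contribute nothing. Now divide the points between the lines at the gaps $u_{i+1}-u_i>2\delta$. The resulting groups are blocks. By Lemma~\ref{lem:rods}(b), near $u$ the map $\xi$ depends only on the sums of the $u_i$ over these groups. The last claim holds because $\xi$ commutes with translation.
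\end{proof}

Fix a smooth function $\kappa\colon\R\to[0,\infty)$ with
\[
\kappa=0\text{ on }(-\infty,-2L],\qquad \kappa'>0\text{ on }(-2L,\infty),\qquad \kappa(-L)=2,
\]
which is affine for $x\ge0$. For each half-plane $b$, let $R_b$ be the function $N_\kappa\circ\pi$ defined in that half-plane.

\section{Existence of an additive Stein structure}\label{sec:stein}

We begin with the surface, by a variant of \cite[\S4]{Dai}.

\begin{proposition}
An open oriented surface of finite type, with finitely many disjoint properly embedded arcs, has a flat structure in which the arcs are vertical.
\end{proposition}

\begin{proof}
Add arcs until each complementary region is a disc with at least one side. For each arc take a copy of $[-1,1]\times\R$, with the arc as its middle line. A region with $k$ sides is faced by $k$ boundary lines of these copies. Glue their halves isometrically in cyclic order, so that the $k$ points with $y=0$ meet at a cone point of angle $k\pi$. This recovers the surface, and its ends are half-cylinders.

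Near a cone point there is a holomorphic coordinate $t$ with $y^2=\frac12(|t|^k-\Re t^k)$. In a small disc, replace $|t|^k$ by a smooth strictly subharmonic radial function, and smooth the metric. These discs form the core.
\end{proof}

We use two standard tools \cite[Ch.~I, \S5]{De}. By Richberg's theorem, a continuous strictly psh function is a uniform limit of smooth strictly psh functions. The regularized maximum $M$ with parameter $\eta$ is smooth, convex and nondecreasing, commutes with adding a constant, and lies between $\max$ and $\max+\eta$. An entry at least $2\eta$ below the maximum can be omitted. Applied to smooth strictly psh functions, $M$ gives another one.

\begin{lemma}\label{lem:K}
For all small $\delta,\eta>0$ there is an adapted function $K$ on $\Sym^m(\Sigma)$, $m\le n$, with $|K-\sum\varphi(z_i)|<\eta$. Its model $K^\flat$ is strictly psh and within $\eta$ of $\sum y_i^2$.
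\end{lemma}

\begin{proof}
We use induction on $n$, starting from $K=\varphi$. Write $u=\sum\varphi(z_i)$ on $\Sym^n(\Sigma)$, and let $d$ be the distance from a divisor to the core. If $\chi$ is smooth and compactly supported on $\Sym^n(\Sigma)$, then $u+\eps\chi$ is strictly psh for small $\eps$, as one sees by pulling back to $\Sigma^n$.

On $\Sym^n(\C)$ use the coordinates $c$ and $q_j=\sum(z_i-c)^j$, $2\le j\le n$. For $t,t'>0$, the function
\[
\Theta=n(\Im c)^2-\tfrac12\Re q_2+t+t'|q|^2
\]
is strictly psh and invariant under changes of flat coordinate. It satisfies
\begin{equation}\label{eq:theta}
\Theta-u=t+t'|q|^2-\tfrac12\sum|z_i-c|^2 .
\end{equation}
Choose a smooth $\beta\colon\Sigma\to[-1,0]$ equal to $-1$ within $3\rho$ of the core and to $0$ beyond $4\rho$. Choose $s>0$ with $n\varphi+s\beta$ strictly subharmonic. Fix $t<\min(s,\delta^2,\eta)/100$. We require only that $t'|q|^2<t$ when $\diam\le\delta$, so $t'$ may be decreased after all other choices.

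On $\{\diam<\delta,\ d>\rho\}$ put $\Theta_1=\Theta+s\beta(c)$. By \eqref{eq:theta},
\[
\Theta_1<u+2t\ \text{ everywhere},\qquad \Theta_1<u-t\ \text{ where }\diam\ge\delta/2\text{ or }d\le2\rho .
\]
Next choose a smooth $\chi\colon\Sym^n(\Sigma)\to[0,2]$ supported in $\{\diam<\delta/2,\ d<5\rho\}$, and equal to $2$ near the part of the small diagonal where $d\le9\rho/2$. For some $t_1\in(0,t)$, the function $u+t_1(\chi-1)$ is strictly psh. Let $\Theta_2$ be a smooth strictly psh function within $t_1/10$ of it. Then
\[
\Theta_2<u+2t\ \text{ everywhere},\qquad \Theta_2<u-t_1/2\ \text{ off the support of }\chi .
\]
There is $\delta_1\in(0,\delta/2)$, independent of $t'$, such that $\max(\Theta_1,\Theta_2)>u+t_1/2$ on $\{\diam<\delta_1\}$. In the plane, we may likewise assume $\Theta>u+t_1/2$ on this set.

Apply the inductive hypothesis with $\delta'<\delta_1/n$ and $\eta'=t_1/(10n)$. The divisors with at least two $\delta'$-clusters form an open set containing $\{\diam\ge\delta_1\}$. On this set, let $\Psi$ be the sum of the values of $K$ on the clusters. By additivity, $\Psi$ is smooth and strictly psh, and $|\Psi-u|<t_1/10$. Define $\Psi^\flat$ in the same way. With parameter $t_1/20$, put
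\[
K=M(\Psi,\Theta_1,\Theta_2),\qquad K^\flat=M(\Psi^\flat,\Theta).
\]
Here $\Theta$ is used only on $\{\diam<\delta\}$, and undefined entries are omitted.

By the inequalities above, each entry can be omitted near the frontier of its domain. So both functions are smooth, strictly psh and within $\eta$ of $u$. Where $\diam\ge\delta/2$ they equal $\Psi$ and $\Psi^\flat$, which gives $\delta$-additivity. Where $d>5\rho$ the entry $\Theta_2$ can be omitted, so $K$ has model $K^\flat$. Finally, $K^\flat-n(\Im c)^2$ is invariant under translations and $z\mapsto-z$, because the same holds for both entries.
\end{proof}

We now turn to the fibers of $\pi$. A \emph{weight} is a function on $X_m$ of the local form $\psi=\log(f^*Af)$. Here $f$ is as in (A1), and $A$ is a smooth positive definite Hermitian matrix function on the base.

This notion does not depend on $f$. If $f'$ is another system of generators, write $f=Bf'$ and $f'=B'f$. Then $e^\psi=f'^*A'f'$ for the positive definite matrix
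\[
A'=B^*AB+(1-B'B)^*(1-B'B).
\]
Weights can therefore be patched by applying a partition of unity on the base to $e^\psi$. By (A2), a sum of weights over disjoint divisors is a weight.

\begin{lemma}\label{lem:weight}
For every small $\delta$ there is a $\delta$-additive weight $\psi$ on $X$ whose model is a $\delta$-additive weight invariant under $\C\rtimes\Gamma$.
\end{lemma}

\begin{proof}
Patching over $\Sym^n_0$ and averaging over $\Gamma$ gives an invariant weight on $Y_n$. Patching it with local weights near the core gives a weight $\psi_1$ over $\{\diam<\rho\}$ with an invariant model. For $n=1$ we are done.

For $n>1$, the same patching gives a smooth $\chi\colon\Sym^n(\Sigma)\to[0,1]$ with an invariant model, equal to $0$ on $\{\diam\ge\delta/2\}$ and to $1$ on some $\{\diam<\delta_1\}$. Apply induction with $\delta'<\delta_1/n$, and let $\psi_2$ be the sum of the resulting weights over $\delta'$-clusters. Define $e^\psi=\chi e^{\psi_1}+(1-\chi)e^{\psi_2}$, and similarly in the model.
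\end{proof}

\begin{proposition}\label{prop:potential}
For small $\eps>0$, the function $K+\eps\psi$ is adapted. For all small $\eps_b>0$,
\[
\Phi=K+\eps\psi+\sum_b\eps_bR_b
\]
is a Stein potential on each $X_m$, where $b$ runs over the half-planes. At its critical points, every $R_b$ and $dR_b$ vanishes. The splitting \eqref{eq:split} holds for $\Phi$ for blocks in the bands.
\end{proposition}

\begin{proof}
In the embedding (A1), the Levi form of a weight is the restriction of a smooth form on $\Omega\times\PP^r$ that is positive on the fibers. So over a compact set of divisors, $K+\eps\psi$ is strictly psh for small $\eps$, and $\psi$ is bounded below. Both statements then hold everywhere. Indeed, by additivity it suffices to consider single clusters, and these form a compact set once the exterior ones are taken up to translation. Thus $K+\eps\psi$ is adapted.

In the coordinates \eqref{eq:split}, the function $R_b$ depends only on the $x_l$, and its Hessian is bounded by Lemma~\ref{lem:rods}(d). So $\Phi$ is strictly psh for small $\eps_b$. The $R_b$ do not depend on blocks in the bands, which gives the last assertion.

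On a sublevel set of $\Phi$, the functions $\sum\varphi(z_i)$, $\psi$ and $R_b$ are all bounded. The divisor stays in a compact set by Definition~\ref{def:flat}(iii). By (A1), the sublevel set is compact.

Let $p$ be a critical point. Translating horizontally the points that enter $R_b$ changes $\Phi$ at the rate $\eps_b\sum\kappa'(\xi_i)$. Hence all these $\xi_i$ are at most $-2L$. So $R_b$ and $dR_b$ vanish at $p$, and $\pi(p)$ avoids the regions $\{x>0\}$ of the half-planes. Each cluster of $p$ is then critical for $K+\eps\psi$, so an exterior cluster has $\Im c=0$. It follows that $\pi(p)$ lies in a fixed compact set.

It remains to bound the critical points over a closed ball $B$ in a chart $\Omega$ as in (A1). Put $\psi_0=\log|f|^2$. The function $K+\eps\psi-\eps\psi_0$ is the restriction of a smooth function on $\Omega\times\PP^r$. So the critical points lie in a set
\[
Q=\{p\in\pi^{-1}(B): |d(\psi_0|_{X_m})|\le C\},
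\]
where the norm comes from the product of the Euclidean and Fubini--Study metrics. By (A1), this set is subanalytic in $\Omega\times\PP^r$ and closed in $B\times\C^r$. Suppose it is not compact. The curve selection lemma \cite{DM} then gives a real analytic arc $\gamma\colon[0,1]\to\Omega\times\PP^r$ with $\gamma((0,1])\subset Q$ and $\gamma(0)$ at infinity. The derivative of $\psi_0\circ\gamma$ is bounded by $C|\gamma'|$, so $\psi_0\circ\gamma$ is bounded. This contradicts $\psi_0\to\infty$ at infinity.
\end{proof}

From now on $X_n$ carries this potential $\Phi$. For symmetric products we take $\psi=0$.

\section{Construction of the sectorial decomposition}\label{sec:decomp}

\subsection{Statement and notation}

Let $\{\gamma_e\}$ be finitely many vertical arcs, and normalize the coordinate near each so that $\gamma_e=\{x=0\}$. Choose a smooth $h\colon\R\to[0,1]$ with $h(x)+h(-x)=1$ and $h=0$ on $(-\infty,-L]$. We require that $h'$ be positive on $(-L,L)$ and nondecreasing on $(-\infty,L/2]$. Using the coordinate near $\gamma_e$, define
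\[
\theta_e=N_h\circ\pi\colon X_n\to\R/\Z,\qquad H_e=\theta_e^{-1}(\tfrac12).
\]
If $\pi(p)$ has at most one point in $\{|x|<2L\}$, then $p\in H_e$ exactly when $\pi(p)$ meets $\gamma_e$.

We distribute the points of $\pi(p)$ among the components $\Sigma_v$ as follows. Suppose $m$ points lie between the lines used to compute $\theta_e$, and let $s=\sum h(\xi_i)\in[0,m]$. Assign $\lceil s-\frac12\rceil$ of them to the component on the right of $\gamma_e$, and $\lceil m-s-\frac12\rceil$ to the component on the left. Assign every other point to the component containing it. The resulting \emph{occupation numbers} $n_v$ do not depend on the lines. Their sum is $n-|S|$, where $S=\{e:p\in H_e\}$. They are locally constant on the locus where $S$ is fixed.

\begin{theorem}\label{thm:main}
The $H_e$ extend under the Liouville flow to a Weinstein sectorial collection of smooth hypersurfaces in $\widehat X_n$. Its strata are the sectors $F_{S,\bn}$ obtained by cutting the fiber of $\bigcap_{e\in S}H_e$ along the other hypersurfaces and fixing the occupation numbers $\bn$. In particular, $\widehat X_n$ is cut into the sectors $U_{\bn}=F_{\varnothing,\bn}$.
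\end{theorem}

\subsection{Proof of the theorem}

We prove a more general statement, which will also give Theorems B and C.

\begin{proposition}\label{prop:walls}
Let $R_a$ be finitely many separated central functions on open subsets of $X_n$, using blocks in the bands. Let $H_a$ be a regular level set of $R_a$ that is closed in $X_n$. Then the $H_a$ extend to a Weinstein sectorial collection in $\widehat X_n$, and $Z$ is everywhere tangent to them.
\end{proposition}

\begin{proof}
Put $I_a=-\lambda(\nabla R_a)$. In the coordinates \eqref{eq:split},
\begin{equation}\label{eq:I}
I_a=\sum_l y_l\frac{\partial R_a}{\partial x_l},\qquad
J\nabla R_a=\sum_l\frac1{2m_l}\frac{\partial R_a}{\partial x_l}\,\partial_{y_l}.
\end{equation}
It follows that
\[
ZR_a=0,\qquad ZI_a=I_a,\qquad dI_a(J\nabla R_a)=|\nabla R_a|^2 .
\]
The first two identities let us extend $H_a$, $R_a$ and $I_a$ to the completion. The field $J\nabla R_a$ spans the characteristic foliation of $H_a$, so $dI_a$ is nonzero on it. For $a\ne b$, the pairs $(R_a,I_a)$ and $(R_b,I_b)$ are functions on different factors of a symplectic product. So the hypersurfaces are transverse, and all brackets between the two pairs vanish. This shows that the collection is sectorial.

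Fix a set $S$ of indices. On $\bigcap_{a\in S}H_a$ the Hamiltonian flows of the $R_a$, $a\in S$, commute. They are complete, since their generators decay at infinity in a cylindrical metric. By \eqref{eq:I}, the function $I_a$ changes at a constant nonzero rate along each orbit of the $a$-th flow, and is constant along the other flows. So the fiber is the symplectic submanifold
\[
F_S=\bigcap_{a\in S}\bigl(H_a\cap\{I_a=0\}\bigr).
\]
Since $Z$ is tangent to $F_S$, its restriction is the gradient of $\Phi|_{F_S}$.

Let $W$ be a stratum in $F_S$, truncated by $\Phi\le C$. On $W$ let $G=\sum_{b\notin S}g_b(R_b)$, where each term is supported near the corresponding faces and has positive outward derivative there. By separation, $\nabla G$ is tangent to $F_S$. So the form $\lambda_\eps$ of Lemma~\ref{lem:perturb} is the restriction of the Liouville form of $\Phi+\eps G$. On the factor $\C^k$ of \eqref{eq:split}, this potential is $\sum m_ly_l^2+\eps G(x)$. The $x$-component of its Liouville field is
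\begin{equation}\label{eq:outward}
\eps\bigl(2\operatorname{diag}(m_l)+\eps\Hess G\bigr)^{-1}\partial_xG=\eps\nabla G+O(\eps^2).
\end{equation}
The field is unchanged on the blocks that $G$ does not use, so it is tangent to $F_S$. Thus $Z_\eps R_b=\eps g_b'|\nabla R_b|^2+O(\eps^2)$, and $Z_\eps$ points out of every face to first order.

Therefore $(W,\lambda_\eps)$ completes to the convex completion of the stratum. Perturb $G$ slightly so that $\Phi+\eps G$ is Morse on $W$. By Lemma~\ref{lem:perturb}, the field $Z_\eps$ is gradient-like for this function, and it still points outward. After rounding the corners, modify the function along the flow lines in a collar so that the boundary is a regular level set. This is a Weinstein structure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:count}, the $\theta_e$ are central and separated. On $H_e$ some $h(\xi_i)$ is not an integer, so $\sum h'(\xi_i)>0$. Hence $\frac12$ is a regular value, and Proposition~\ref{prop:walls} applies. The occupation numbers are locally constant on the open strata, so they label the strata as stated.
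\end{proof}

\subsection{Two-dimensional sectors and their covers}\label{sec:subsectors}

Let $\Sigma'$ be a subsector. Each boundary line $b$ gives a half-plane of $\overline\Sigma{}'$, with $b=\{x=0\}$, and hence a function $R_b$. Define
\[
X_n\langle\Sigma'\rangle=\{p\in X_n(\operatorname{int}\Sigma'): R_b(p)\le1\text{ for all }b\subset\partial\Sigma'\}.
\]
We use the same symbol for its extension to $\widehat X_n$ by the Liouville flow.

The inequality $R_b\le1$ keeps the divisor at least $L/2$ away from $b$, so this set is closed. The $R_b$ are central and separated, and $dR_b\ne0$ wherever $R_b>0$. By Proposition~\ref{prop:walls}, the set $X_n\langle\Sigma'\rangle$ is a sector with corners.

We round its corners by using the single inequality $R_{\Sigma'}\le1$, where $R_{\Sigma'}$ is the regularized maximum of the $R_b$ with parameter $1/10$. This function is central. The value $1$ is regular, since only positive entries contribute there and they use different blocks. Proposition~\ref{prop:walls} shows that the rounded sector and its fiber are Weinstein.

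Distinct components of $\Sigma'$ are more than $\delta$ apart, and each $R_b$ sees only one of them. Additivity of $\Phi$ therefore gives the product formula of Theorem B, as an equality of exact symplectic manifolds.

\begin{theorem}\label{thm:cover}
Under the hypotheses of Theorem C, the rounded sectors $X_n\langle\Sigma_j\rangle$ form a Weinstein sectorial cover of $\widehat X_n$. Up to rounding,
\[
\bigcap_{j\in S}X_n\langle\Sigma_j\rangle=X_n\Bigl\langle\bigcap_{j\in S}\Sigma_j\Bigr\rangle .
\]
\end{theorem}

\begin{proof}
The functions $R_{\Sigma_j}$ use blocks near different arcs, so they are separated. By Proposition~\ref{prop:walls}, the boundaries form a Weinstein sectorial collection. If a boundary line $b$ of one $\Sigma_j$ does not lie in the intersection, then $R_b$ vanishes on all configurations in the intersection. This gives the formula.

To see that the sectors cover, take a divisor $D$. Whenever a point of $D$ lies in some $\Sigma_i$ within $3L$ of a boundary line of $\Sigma_i$, move it just across that line. The new divisor lies in some $\Sigma_j$. None of its points was moved across $\partial\Sigma_j$, since such a point would have left $\Sigma_j$. Hence $D$ lies in $\Sigma_j$, more than $3L$ from the boundary. All the $R_b$ with $b\subset\partial\Sigma_j$ then vanish at $D$.
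\end{proof}

\section{Fibers and completions}\label{sec:compl}

\subsection{Completions of the sectors}

The next proposition finishes the proof of Theorem B.

\begin{proposition}\label{prop:completion}
The convex completion of $X_n\langle\Sigma'\rangle$ is deformation equivalent to the Liouville manifold of $X_n(\overline\Sigma{}')$.
\end{proposition}

\begin{proof}
Every cluster in $\overline\Sigma{}'$ lies in $\Sigma'$ or is exterior. So $K$ and $\psi$ extend additively to $X_n(\overline\Sigma{}')$, with the properties in Lemmas~\ref{lem:K} and~\ref{lem:weight}. Let $G=\sum_{b\subset\partial\Sigma'}R_b$. By Proposition~\ref{prop:potential}, the function $\Phi+\eps G$ is a Stein potential on $X_n(\overline\Sigma{}')$ for small $\eps$. Its critical points are critical points of $\Phi$ at which $G=0$. They lie in the interior of $W=X_n\langle\Sigma'\rangle\cap\{\Phi\le C\}$.

By \eqref{eq:outward}, the Liouville field of $\Phi+\eps G$ points out of the faces of $W$ to first order. So the completion of $W$ is both the convex completion of the sector and the Liouville manifold of $X_n(\overline\Sigma{}')$.
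\end{proof}

\subsection{Pieces and fibers for symmetric products}

Now let $X_n=\Sym^n(\Sigma)$. Call a divisor in $\C$ \emph{real} if it consists of distinct real points $x_1<\dots<x_m$. Near such a divisor, the points are holomorphic coordinates. A \emph{spreading field} is a field $\nu=\sum v_i\partial_{x_i}$ with constant coefficients $v_1\le\dots\le v_m$. Write $K^\flat=m(\Im c)^2+K^0$.

\begin{lemma}\label{lem:repel}
The function $K$ of Lemma~\ref{lem:K} can be chosen so that the following hold for all $m\le n$.
\begin{enumerate}[(a)]
\item Near each real divisor, $\nu K^\flat\le0$ for all spreading fields $\nu$.
\item Suppose $m\ge2$ and $a\,dK^0=b\,d\Re q_2$ at $D\in\Sym_0^m$, where $a,b\ge0$ are not both zero. Then $b=0$ and $D$ is real.
\end{enumerate}
In particular, all critical points of $K^\flat$ are real.
\end{lemma}

\begin{proof}
We add these statements to the induction of Lemma~\ref{lem:K}, and choose $t'$ last. They are clear in degree $1$. Let $\Psi^0$ and $\Theta^0$ be obtained from $\Psi^\flat$ and $\Theta$ by subtracting $n(\Im c)^2$. Then
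\[
dK^0=\sigma\,d\Psi^0+(1-\sigma)\,d\Theta^0,\qquad 0\le\sigma\le1,
\]
with $\sigma=0$ when $\diam<\delta_1$ and $\sigma=1$ when $\diam\ge\delta/2$.

(a) The inequality holds for $\Psi^\flat$ by induction. Up to the horizontal translation, which preserves $\Theta$, a spreading field is a nonnegative combination of the fields $\nu_k=\sum_{i>k}\partial_{x_i}$ with $0<k<n$. At a real divisor of diameter at most $\delta$,
\[
\nu_k\Re q_2=\frac2n\sum_{j\le k<i}(x_i-x_j)\ge\frac2n\diam,\qquad \nu_k|q|^2=O(\diam).
\]
So for small $t'$ we have $\nu_k\Theta<0$ at, and hence near, every such divisor.

(b) We first prove the statement for $\Psi^0$. Let $D$ have $\delta'$-clusters $D_l$, at least two in number, with degrees $m_l$ and centers $c_l$. Near $D$,
\[
\Psi^0=\sum m_l(\Im(c_l-c))^2+\sum K^0(D_l),\qquad q_2=\sum m_l(c_l-c)^2+\sum q_2(D_l).
\]
At $D$ we have $c=0$. Varying the centers in the equation $a\,d\Psi^0=b\,d\Re q_2$ gives $(a+b)\Im c_l=0$ and $b\Re c_l=0$. Varying each $D_l$ with its center fixed gives the equation of (b) for $D_l$. If $b>0$, induction shows that every $D_l$ is a single point, and all of them lie at $0$. This is impossible. So $b=0$, and every $D_l$ is real.

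It remains to treat $K^0$ on the compact set $\{\diam\le\delta\}\subset\Sym_0^n$. Normalize $a+b=1$, and put $a'=a\sigma$ and $b'=b+a(1-\sigma)/2$. Then $a'+b'\ge\frac12$, and the equation becomes
\begin{equation}\label{eq:repel}
a'\,d\Psi^0=b'\,d\Re q_2-\tau\,d|q|^2,\qquad 0\le\tau\le2b't' .
\end{equation}
Suppose there are solutions with $b'>0$ for a sequence $t'\to0$. Pass to a subsequence along which $a'$, $b'$ and the divisors converge. The limit of $a'$ is positive, because $q_2$ is a coordinate and so $d\Re q_2$ never vanishes. Hence the limiting divisor has diameter at least $\delta_1$. By the previous paragraph it is real.

Apply \eqref{eq:repel} to $\nu_1$ far along the sequence. The left side is at most $0$ by (a) for $\Psi^\flat$. The right side is positive, because $\nu_1\Re q_2$ is bounded below and $t'\to0$. This is a contradiction. So for small $t'$, every solution has $b'=0$. Then $b=0$, $\sigma=1$ and $d\Psi^0=0$, so $D$ is real.
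\end{proof}

\begin{theorem}\label{thm:sym}
For $X_n=\Sym^n(\Sigma)$ and this choice of $K$, the convex completion of $F_{S,\bn}$ is deformation equivalent to $\prod_v\Sym^{n_v}(\overline\Sigma_v)$.
\end{theorem}

\begin{proof}
Remove the region $\{|x|<10L\}$ around each arc. The construction of Section~\ref{sec:subsectors} applies to the components $\Sigma_v^\circ$ that remain, and $\overline{\Sigma_v^\circ}=\overline\Sigma_v$. Let $W=F_{S,\bn}\cap\{\Phi\le C\}$. Let $W^\circ\subset W$ consist of the divisors with one point at $z=0$ on each $\gamma_e$, $e\in S$, and with their other points in $\prod_v\Sym^{n_v}\langle\Sigma_v^\circ\rangle$. Near $W^\circ$, the equations $\theta_e=\frac12$ and $I_e=0$ say exactly that the single point near $\gamma_e$ is at $z=0$. So $W^\circ$ is a codimension zero submanifold with corners. We will convexify $W$ so that all zeros of the Liouville field lie in $W^\circ$.

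\smallskip\noindent\emph{Step 1: the perturbation.} Choose even functions $g_0$ and $g_1$, nonincreasing in $|x|$, as follows.
\begin{itemize}
\item We have $g_0(x)=\kappa(10L-|x|)$ for $|x|\ge10L$. The function $g_0$ is constant for $|x|\le6L$, and $g_0'\ne0$ for $6L<|x|<12L$.
\item The function $g_1$ is supported in $|x|\le8L$, and $g_1'(x)=-x$ for $|x|\le7L$.
\end{itemize}
Let $G_0$ be the sum of the functions $N_{g_0}$ over all the arcs. Let $G_1$ be the sum of $g_1(x_i)$ over all points near all the arcs. It is smooth where the points with $|x|\le8L$ are distinct. This is the case on $W^\circ$ and, by Lemma~\ref{lem:repel}, at the critical points of $\Phi$. We cut $G_1$ off outside a neighborhood of these two closed sets. For $e\notin S$, lift $\theta_e$ to $\tilde\theta_e\colon W\to[-\frac12,\frac12]$, and put
\[
G=G_0+G_1+\Lambda\sum_{e\notin S}\tilde\theta_e^{\,2}.
\]
Define $\lambda_\eps$ on $W$ as in Lemma~\ref{lem:perturb}. The first order term of $Z_\eps$ is linear in $G$. By \eqref{eq:outward}, it points out of the faces $\tilde\theta_e=\pm\frac12$ once the constant $\Lambda$ is large. So $(W,\lambda_\eps)$ completes to the convex completion of $F_{S,\bn}$.

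Near $W^\circ$ we have $G=\mathrm{const}+\sum R_b$, summed over the boundary lines of the $\Sigma_v^\circ$. By the proof of Proposition~\ref{prop:completion}, $(W^\circ,\lambda_\eps)$ is a Liouville subdomain that completes to $\prod_v\Sym^{n_v}(\overline\Sigma_v)$. It therefore suffices to show that, for small $\eps$, all critical points of $(\Phi+\eps G)|_W$ lie in the interior of $W^\circ$.

\smallskip\noindent\emph{Step 2: a condition on limits.} Suppose not. Then there are critical points $p_\eps$, for a sequence $\eps\to0$, converging to a point $p$ outside the interior of $W^\circ$. At $p_\eps$ we have
\[
d\Phi+\eps\,dG=\sum_{e\in S}(\alpha_e\,d\theta_e+\beta_e\,dI_e).
\]
Since $\nabla\Phi$ is tangent to $W$, the multipliers $\alpha_e$ and $\beta_e$ are $O(\eps)$, and $p$ is a critical point of $\Phi$. By Lemma~\ref{lem:repel}, its blocks near the arcs are real.

Let $\nu$ be a spreading field on one of these blocks, with $\nu\theta_e(p)=0$ for all $e\in S$. By \eqref{eq:I}, also $\nu I_e(p)=0$. Evaluating the equation above on $\nu$ gives $\nu\Phi+\eps\,\nu G=o(\eps)$ at $p_\eps$. Since $\nu\Phi\le0$ near $p$, we conclude that $\nu G(p)\ge0$. We now contradict this by finding such a field with $\nu G(p)<0$.

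\smallskip\noindent\emph{Step 3: the spreading field.} Consider the numbers $\xi_i$ used to compute $G_0(p)$. Suppose first that $6L<|\xi_i|<12L$ for some $i$ near some arc, say with $\xi_i<0$. Choose a vertical line in $\{-5L<x<-4L\}$ at distance at least $4n\delta$ from $p$. Let $\nu$ translate leftward all the points that enter $N_{g_0}$ and lie to the left of this line. It preserves every $\theta_e$, does not increase $G_1$, and strictly decreases $G_0$.

Otherwise $dG_0=0$ at $p$. Near each arc, the points with $|\xi_i|\le6L$ form a block $x_1<\dots<x_m$ in $\{|x|<7L\}$, and all the other points have $|x|>11L$. If $e\in S$, this block is nonempty. Since $p$ is not in the interior of $W^\circ$, there is an arc $\gamma_e$ for which either $m=1$ and $e\notin S$, or $m\ge2$.

If $m=1$ and $e\notin S$, move the point away from $\gamma_e$; if it lies on $\gamma_e$, move it in the direction pointing into $W$. Neither $G_1$ nor $\tilde\theta_e^{\,2}$ increases, and one of them strictly decreases.

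Now let $m\ge2$, and put $w_i=\partial\theta_e/\partial x_i$. By Lemma~\ref{lem:rods}(d), $w_i\ge0$. For a spreading field with $\sum w_iv_i=0$ we have $\nu G=-\sum x_iv_i$. If $w_1=w_m=0$, take $\nu=-\partial_{x_1}$ when $x_1<0$, and $\nu=\partial_{x_m}$ otherwise. In the remaining case take
\[
\nu=-w_m\partial_{x_1}+w_1\partial_{x_m},\qquad\text{so that}\qquad \nu G=w_mx_1-w_1x_m .
\]
This is negative if $x_1<0<x_m$. If $x_m\le0$, then the $\xi_j$ of the block are less than $L/2$, so $h'(\xi_j)$ is nondecreasing in $j$. By Lemma~\ref{lem:rods}(d) we get $w_1\le w_m$, and again $\nu G<0$ because $|x_1|>|x_m|$. The case $x_1\ge0$ is symmetric.
\end{proof}

\begin{remark}\label{rem:conf}
The analogous product description fails for general factorization spaces. Cut $\C$ along one arc and consider $\Conf_2(\C)$. The description would give three pieces homotopy equivalent to $S^1$, a point and $S^1$, glued along two contractible walls. The Euler characteristic would be $-1$, whereas $\Conf_2(\C)\simeq S^1$. This is the reason for using overlapping sectors in Theorem C.
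\end{remark}

\section{Wrapped Fukaya categories}\label{sec:fuk}

We write $\cW$ for the $\Z/2$-graded wrapped Fukaya category, and use three results of Ganatra, Pardon and Shende.
\begin{itemize}
\item For a Weinstein sectorial cover $N=\bigcup N_j$, the functor $\hocolim_{S\ne\varnothing}\cW(\bigcap_{j\in S}N_j)\to\cW(N)$ is a pre-triangulated equivalence \cite[Theorem 1.35]{GPS2}.
\item For Weinstein sectors, the K\"unneth functor $\cW(N)\otimes\cW(N')\to\cW(N\times N')$ is fully faithful and its image generates \cite[Theorem 1.5 and Corollary 1.18]{GPS2}.
\item An inclusion of sectors that deforms to the identity through inclusions of sectors induces a quasi-equivalence \cite[\S3]{GPS1}.
\end{itemize}

\begin{proof}[Proof of Theorem C]
Apply the first result to the cover of Theorem~\ref{thm:cover}.
\end{proof}

By Theorem B and the second result, the terms of the colimit split over connected components. Up to pre-triangulated equivalence,
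\[
\cW\Bigl(X_n\Bigl\langle\coprod_v\Sigma_v\Bigr\rangle\Bigr)\simeq\bigoplus_{\sum n_v=n}\ \bigotimes_v\cW\bigl(X_{n_v}\langle\Sigma_v\rangle\bigr).
\]

\begin{example}\label{ex:bar}
Suppose $\Sigma=\Sigma_L\cup\Sigma_R$, where the overlap $A$ is a union of bands. Choose parallel unions of thin bands $B_0,\dots,B_n\subset A$, ordered from left to right. Let $\Sigma_j$ be the complement of $B_j$. Any $n$ points miss some $B_j$, so Theorem C applies.

Let $V_j\subset X_n\langle\Sigma_j\rangle$ be the part with exactly $j$ points to the left of $B_j$. These parts already cover. To see this, widen each $B_j$ by $3L$, and take the least $j$ for which at most $j$ points lie to the left of its right edge. For $j_0<\dots<j_k$, after sliding boundary lines,
\[
V_{j_0}\cap\dots\cap V_{j_k}\simeq X_{j_0}\langle\Sigma_L\rangle\times X_{j_1-j_0}\langle A\rangle\times\dots\times X_{j_k-j_{k-1}}\langle A\rangle\times X_{n-j_k}\langle\Sigma_R\rangle .
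\]
These are the terms of the bar resolution. For symmetric products, a cover with these intersections is due to Shende and Zhou \cite[Theorem 1.6]{SZ}.
\end{example}

Finally, we obtain an analogue of Auroux's theorem \cite{Au} that products of arcs generate the partially wrapped Fukaya categories of symmetric products.

\begin{corollary}
Remove from $\Sigma$ an open band around each of finitely many vertical arcs, and let $\Sigma_v$ be the remaining components. For every homogeneous affine factorization space, $\cW(\widehat X_n)$ is generated by the images of the product Lagrangians $\prod_vL_v$, where $L_v\in\cW(X_{n_v}\langle\Sigma_v\rangle)$ and $\sum n_v=n$.
\end{corollary}

\begin{proof}
Inside each removed band choose $n+1$ disjoint thinner bands, and let $\Sigma_j'$ be the complement of the $j$-th ones. By Theorem C, the images of the categories $\cW(X_n\langle\Sigma_j'\rangle)$ generate. Sliding the boundary lines deforms $X_n\langle\coprod\Sigma_v\rangle$ to $X_n\langle\Sigma_j'\rangle$ through nested sectors. So for every $j$ the inclusion induces a quasi-equivalence, and the image of $\cW(X_n\langle\coprod\Sigma_v\rangle)$ alone generates. The K\"unneth formula finishes the proof.
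\end{proof}

\end{document}
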